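\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\CM}{\mathcal M}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sub}{\subseteq}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}

\title[Elementary equivalence of o-minimal groups]{On the groups elementarily equivalent to a group definable in an o-minimal structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be any group definable in an o-minimal expansion of a real closed field. We classify the groups elementarily equivalent to $G$. After naming the algebraic imaginaries, (i) such a group is determined up to isomorphism by finitely many o-minimal fields and finitely many cardinals, and (ii) these invariants can be prescribed independently. We deduce that two Lie groups definable in o-minimal expansions of the reals, for instance two real algebraic groups, are elementarily equivalent if and only if they are isomorphic as abstract groups. We also show that this fails for universal covers of algebraic groups.
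\end{abstract}

\maketitle

\section{Introduction and preliminaries}

The starting point of this paper is the work of Hrushovski, Peterzil and Pillay \cite{HPP} on the first order theory of a definable group, taken in the language of groups alone. They show that a definably connected central extension of a semisimple group is bi-interpretable with the pair formed by its kernel and its quotient. They also show that a definably compact, definably connected group $G$ is elementarily equivalent to the Lie group $G/G^{00}$. This raises two questions about an arbitrary definable group. What are all the models of its theory? And how many Lie groups can be among them?

Our main result, Theorem \ref{main}, answers the first question for every group $G$ definable in an o-minimal expansion of a real closed field, with no assumption of connectedness, compactness or linearity. The pure group $G$ interprets finitely many real closed fields and finitely many strongly minimal sets, which are mutually orthogonal. A model of the theory is determined by these fields, with their induced o-minimal structure, and by the dimensions of these sets. Every choice of such data comes from a model. For a real algebraic group the invariants are simply real closed fields and cardinals (Corollary \ref{semialg}).

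Theorem \ref{real} answers the second question within the o-minimal class: elementarily equivalent definable real Lie groups are abstractly isomorphic. This class contains the real and complex algebraic groups, the compact Lie groups, the connected semisimple Lie groups with finite center and the simply connected nilpotent Lie groups (see \cite{COP}). In Section 8 we give two simply connected Lie groups which are elementarily equivalent and not isomorphic. So the theorem does not extend to the universal covers considered in \cite[Theorem 8.5]{HPP}.

Bi-interpretability with the invariants is false in general (see the example in Section 6). Its place is taken by a relative categoricity statement, Theorem \ref{cat}, which is proved in Section 2. Sections 3, 4 and 5 supply its hypotheses.

\medskip
The problem of describing the groups elementarily equivalent to a given linear group goes back to Mal'cev \cite{Mal}. For definably simple groups the answer follows from Peterzil, Pillay and Starchenko \cite{PPS2}, preceded in the compact case by Nesin and Pillay \cite{NP}. Central extensions of semisimple groups are treated in \cite{HPP}. On the nilpotent side, the closest results are those of Belegradek \cite{Bel} on unitriangular groups and of Myasnikov \cite{My} on finite dimensional algebras. An infinitary relative categoricity theorem for universal covers is proved in \cite{BPP}. Theorem \ref{main} is modelled on Lascar's theorem that groups of finite Morley rank have finitely many dimensions \cite{La}, and Theorem \ref{real} is an analogue of the theorem of Jarden and Lubotzky on finitely generated profinite groups \cite{JL}.

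Several of our methods are borrowed. Categoricity over a predicate comes from Gaifman, Pillay and Shelah \cite{PiSh}. The liaison groups of Section 2 are due to Zilber, and in the unstable setting to Hrushovski \cite{Hr}. Lemma \ref{family} is a version, for reducts, of arguments of Zilber and of Peterzil and Starchenko \cite{PS1}.

Two things are not done here. We do not determine which o-minimal theories occur on the fields when $G$ is not semialgebraic. Nor do we classify arbitrary connected Lie groups up to elementary equivalence; some of them interpret second order arithmetic \cite{CM}.

\medskip
We now fix notation. Throughout, $\CM$ is an o-minimal expansion of a real closed field $M$. As usual we take it saturated and of large cardinality. We let $G$ be an infinite group definable in $\CM$, and $T$ the theory of $\la G,\cdot\ra$. Small models of $T$ are denoted by $\Gamma,\Gamma'$ and are regarded as elementary subgroups of $G$.

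\emph{The word ``definable'' on its own means definable, with parameters, in $\la G,\cdot\ra^{eq}$.} Types, $\dcl$ and $\acl$ also refer to this structure. Otherwise we write ``$\CM$-definable''. Since $\CM$ eliminates imaginaries, every definable set can be viewed as an $\CM$-definable set. It therefore has an o-minimal dimension, and the finite members of a definable family have bounded size. ``Connected'' means definably connected in $\CM$. A group is \emph{semisimple} if it has no infinite $\CM$-definable abelian normal subgroup.

A nonempty definable set is \emph{$D$-internal} if it is the image of some $D^n$ under a definable map. A set $D$ defined over $A$ is \emph{stably embedded} if every definable subset of every $D^n$ is definable over $A\cup D$.

We use the following known results.

\begin{fact}\label{groups} Let $H$ be an $\CM$-definable group.
\begin{enumerate}
\item $H$ has the descending chain condition (DCC) on $\CM$-definable subgroups \cite{Pi}. Its connected component $H^0$ is $\emptyset$-definable in $\la H,\cdot\ra$ \cite[Claim 9.1]{HPP}.
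\item If $H$ is connected and abelian, then it is divisible and has finitely many elements of each finite order \cite{St}.
\item If $H$ is connected and semisimple, then $Z(H)$ is finite and $H/Z(H)$ is a finite direct product of definably simple groups \cite{PPS1}. Each of these, as a pure group, is bi-interpretable over parameters with a real closed or an algebraically closed field \cite{PPS2}.
\item If $H$ is a connected central extension of a semisimple group, then for each $n$ only finitely many elements of $Z(H)$ are products of $n$ commutators \cite[Corollary 5.3]{HPP}.
\end{enumerate}
\end{fact}

By (1), connected components of definable groups are definable. So is the centralizer of any subset of a definable group.

\begin{fact}\label{fields}\
\begin{enumerate}
\item An infinite division ring definable in an o-minimal expansion of a real closed field $R$ is isomorphic, definably in that structure, to $R$, to $R(\sqrt{-1})$ or to the quaternions over $R$ \cite{OPP}. An infinite field interpretable in a pure algebraically closed field is definably isomorphic to it \cite[Theorem 4.15]{Po}.
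\item If $X\sub M(\sqrt{-1})^n$ is $\CM$-definable and not constructible, then $M$ is definable in $\la M(\sqrt{-1}),+,\cdot,X\ra$ \cite{PS2}.
\item In a saturated structure, a definable densely ordered set all of whose definable subsets are finite unions of points and intervals is stably embedded \cite{HO}.
\item In a saturated structure, let $D$ be $\emptyset$-definable and stably embedded and let $A$ be finite. An imaginary fixed by all automorphisms which fix $A\cup D$ pointwise lies in $\dcl(A\cup D)$ \cite[Appendix]{CH}.
\end{enumerate}
\end{fact}

\section{The main categoricity theorem}

In this section the language may contain names for a small set of imaginaries. The \emph{induced structure} on a $\emptyset$-definable set $D$ has a predicate for every $\emptyset$-definable subset of every $D^n$.

\begin{theorem}\label{cat}
Let $D$ be an infinite $\emptyset$-definable set such that:

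\noindent (1) $D$ is stably embedded.

\noindent (2) There are $\emptyset$-definable normal subgroups $1=G_0\leq\cdots\leq G_m=G$ with every $G_{i+1}/G_i$ $D$-internal.

Then the following hold.

\noindent (a) Let $\Gamma,\Gamma'$ be models, let $D(\Gamma)\sub B\sub\Gamma^{eq}$, and let $f:B\to\Gamma'^{eq}$ be an elementary map with $f(D(\Gamma))=D(\Gamma')$. Then $f$ extends to an isomorphism of $\Gamma^{eq}$ onto $\Gamma'^{eq}$.

\noindent (b) Every small model of the theory of the induced structure on $D$ is isomorphic to $D(\Gamma)$ for some model $\Gamma$.
\end{theorem}

The only use of o-minimality in the proof is the appeal to DCC in the following claim.

\begin{claim}\label{liaison}
Assume (1). Let $B$ be a small set and $X$ a $D$-internal set defined over $B$. There is a $B$-definable equivalence relation $E$ on $X$ such that $X/E\sub\dcl(B\cup D)$, and such that $E$-equivalent elements have the same type over $B\cup D$.
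\end{claim}

\begin{proof}
Take a definable surjection $D^n\to X$ and let its parameter vary. Let $Y$ be the $B$-definable set of all surjections $D^n\to X$ obtained in this way, each identified with its code. Let $P$ be the group of permutations $\sigma$ of $X$ with $\{\sigma\circ f:f\in Y\}=Y$. Such a $\sigma$ is determined by any one pair $(f,\sigma\circ f)\in Y^2$. Hence $P$ and its action on $X$ are $B$-definable.

For a formula $\phi(x,y)$ over $B$, where $x$ ranges over $X$ and $y$ over a power of $D$, put
$$P_\phi=\{\sigma\in P:\ \forall x\,\forall y\ (\phi(x,y)\leftrightarrow\phi(\sigma x,y))\}.$$
This is a definable subgroup. By DCC, the intersection $P_0$ of all the $P_\phi$ is the intersection of finitely many of them. Let $B_0\sub B$ be a finite set over which $X$, $Y$ and these finitely many formulas are defined. Let $E$ be the orbit equivalence relation of $P_0$. By the choice of $P_0$, equivalent elements have the same type over $B\cup D$.

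Let $\tau$ be an automorphism fixing $B_0\cup D$ pointwise. It permutes $Y$, and $\tau(f)=(\tau|X)\circ f$ for $f\in Y$. So $\tau|X\in P$. Since $\tau$ preserves the chosen formulas, $\tau|X\in P_0$. Thus $\tau$ fixes each element of $X/E$, and Fact \ref{fields}(4) gives $X/E\sub\dcl(B_0\cup D)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cat}]
(a) We first show:
\begin{equation}\tag{$*$}
\text{if $D(\Gamma)\sub B\sub\Gamma^{eq}$, then every $a\in\Gamma$ has isolated type over $B$.}
\end{equation}
Suppose that $b\in\Gamma^{eq}$ lies in a $B$-definable $D$-internal set, and take $E$ from the claim. Then $b/E=g(d)$ for some $B$-definable partial function $g$ and some tuple $d$ from $D$. As $\Gamma$ is a model, we can choose $d$ in $D(\Gamma)\sub B$. So the class of $b$ is $B$-definable, and it isolates the type of $b$ over $B$.

Now let $a_i$ be the image of $a$ in $G/G_i$. The fibre of $G/G_i\to G/G_{i+1}$ over $a_{i+1}$ is a coset of $G_{i+1}/G_i$, so it is $D$-internal. Hence $a_i$ has isolated type over $B\cup\{a_{i+1},\ldots,a_m\}$. Transitivity of isolation gives $(*)$.

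Enumerate $\Gamma$. By $(*)$, each element has isolated type over $B$ together with its predecessors. So $f$ extends, one element at a time, to an elementary embedding $\Gamma^{eq}\to\Gamma'^{eq}$. Its image contains $D(\Gamma')$. By $(*)$ applied to $\Gamma'$, every element of $\Gamma'$ has isolated type over the image. The image is a model, so it contains that element.

(b) We may assume that the given model $D'$ is an elementary substructure of $D$. Call a small set $B\supseteq D'$ \emph{good} if, for every $n$, each nonempty $B$-definable subset of $D^n$ meets $(D')^n$. Then $D'$ is good, and a small increasing union of good sets is good.

Let $B$ be good and let $X$ be $D$-internal and $B$-definable. We claim that $B\cup\{b\}$ is good for some $b\in X$. Take $E$ from Claim \ref{liaison}. There is a $B$-definable function from a nonempty subset of some $D^n$ to $X/E$. Its domain meets $(D')^n$, so some class $X_0$ is $B$-definable. Take $b\in X_0$. All elements of $X_0$ have the same type over $B\cup D$. So for $\phi$ over $B$ and $y$ ranging over a power of $D$, the formula $\phi(b,y)$ is equivalent to $\exists x\in X_0\,\phi(x,y)$. Thus adjoining $b$ defines no new subset of a power of $D$, and $B\cup\{b\}$ is good.

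Next let $X\sub G$ be any nonempty $B$-definable set. For $i=m-1,\ldots,0$ in turn, use the previous paragraph to choose an element of the image of $X$ in $G/G_i$ above the element chosen before. This gives a good set which contains $B$ and a point of $X$.

By iterating, we obtain a good set $B$ which meets every nonempty $B$-definable subset of $G$, and hence contains the coordinates of a point of every nonempty $B$-definable subset of $G^n$. Then $\Gamma=B\cap G$ is an elementary subgroup and $B\sub\Gamma^{eq}$, so $D'\sub D(\Gamma)$. Conversely, if $d\in D(\Gamma)$ then $\{d\}$ is $B$-definable, so $d\in D'$.
\end{proof}

In the next three sections no constants are named, and $H$ denotes $G^0$. Note that $\emptyset$-definable subgroups of $G$ are then normal.

\section{Families of homomorphisms}

By a \emph{line} we mean a definable group which is definably isomorphic to the additive group of an infinite definable field. By Fact \ref{fields}(1), lines are connected and torsion-free.

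\begin{lemma}\label{family}
Let $A,B$ be definable abelian groups, with $A$ connected. If there is an infinite definable family of homomorphisms $A\to B$, then some subgroup of $B$ is a line.
\end{lemma}

\begin{proof}
Call an infinite definable abelian group \emph{minimal} if its proper definable subgroups are finite.

Suppose that $A_1$ is a proper, infinite, connected definable subgroup of $A$. If the family has infinitely many restrictions to $A_1$, replace $A$ by $A_1$. If not, infinitely many members agree on $A_1$ with one member $f_0$. Subtracting $f_0$ from them gives an infinite definable family on $A/A_1$. By induction on dimension, we may thus assume that $A$ is minimal.

It is now enough to show that $A$ is a line. Indeed, a nonzero member of the family has finite kernel, and is then injective. To prove that $A$ is a line we are free to change $B$. Replace it by $B^0$. If $B_1$ is a proper, infinite, connected definable subgroup, then either we have an infinite family into $B/B_1$, or by subtraction we have one into $B_1$. So we may assume that $B$ is minimal too.

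A nonzero member $f_0$ is now surjective, with kernel of some finite exponent $n$. The definable homomorphism $g:B\to A$ with $gf_0=n$ has finite kernel. Composing with $g$, we obtain an infinite definable family $\mathcal F$ of endomorphisms of $A$.

Distinct members of $\mathcal F$ agree on a finite set, of size at most some fixed $l$. Suppose that $A$ has nonzero torsion. Being divisible, it then has a finite subgroup $A[q]=\{a:qa=0\}$ with more than $l$ elements. Each member of $\mathcal F$ is determined by its action on $A[q]$, which is impossible as $\mathcal F$ is infinite. So $A$ is torsion-free, and by minimality the ring $\Lambda$ of all definable endomorphisms of $A$ is a division ring.

Fix $a\neq 0$ in $A$. Evaluation at $a$ is injective on $\Lambda$, so every definable family in $\Lambda$ has dimension at most $\dim A$. Choose such a family $X$ of maximal dimension, which is positive. For $\lambda\in\Lambda$, the map $(x,y)\mapsto x+\lambda y$ cannot be injective on $X^2$. Therefore
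$$\lambda=(x-x')(y'-y)^{-1}\quad\text{for some }x,x',y,y'\in X\text{ with }y\neq y'.$$
So $\Lambda$ is a definable division ring. By Fact \ref{fields}(1) its center $K$ is infinite. Minimality gives $A=Ka$, so $A$ is a line.
\end{proof}

\begin{theorem}\label{radical}
There are $\emptyset$-definable connected subgroups $1=U_0\leq\cdots\leq U_k=U$ of $H$ such that:

\noindent (i) each $U_{i+1}/U_i$ is a product of finitely many subgroups which are lines;

\noindent (ii) the quotient of $H/U$ by $Z(H/U)^0$ is semisimple.
\end{theorem}

\begin{proof}
Given $U_i$, consider the abelian normal subgroups of $H/U_i$ which are sums of finitely many lines. They are connected, so by dimension their product is a product of finitely many of them. Let this product be $U_{i+1}/U_i$. Then $U_{i+1}$ is definable and invariant under automorphisms, so it is $\emptyset$-definable. By dimension the chain stabilizes, say at $U$.

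Write $\bar H=H/U$. No definable abelian normal subgroup of $\bar H$ contains a line. Otherwise the sum of the conjugates of that line, which is a finite sum, would prolong the chain.

Let $C=Z(\bar H)^0$ and suppose that $\bar H/C$ has an infinite abelian normal subgroup. The connected component of the center of its centralizer is an infinite, connected, definable abelian normal subgroup $A/C$. The group $A$ is connected and properly contains $C$, so it is not central in $\bar H$.

If $A$ is not abelian, the maps $xC\mapsto[a,x]$, for $a\in A$, form a definable family of homomorphisms $A/C\to C$. The family is infinite, because $A/Z(A)$ is connected and nontrivial. By Lemma \ref{family}, $C$ contains a line.

If $A$ is abelian, conjugation by the connected group $\bar H$ gives an infinite definable family of automorphisms of $A$. By Lemma \ref{family}, $A$ contains a line.

Both cases are contradictory, which proves (ii).
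\end{proof}

\section{The center}

Let $Z=Z(H)^0$ and $\bar Z=Z/(Z\cap U)$, both written additively. In $\CM$ the group $\bar Z$ may be an arbitrary connected abelian group. We show that it is very simple as seen from the pure group $G$, because $G$ has many automorphisms.

\begin{theorem}\label{center}
$\bar Z$ is a sum of finitely many strongly minimal subgroups, each definable over $\acl(\emptyset)$.
\end{theorem}

\begin{proof}
The finite group $\Phi=G/H$ acts by conjugation on $Z$, on $\bar Z$, and on the abstract $\Q$-vector space
$$V=(H/[H,H]U)\otimes\Q.$$
Since $H^2(\Phi,V)=0$, the extension of $\Phi$ by $V$ obtained by pushing out $G$ splits. So the natural map $H\to V$ extends to a map $c:G\to V$ with $c(gg')=c(g)+g\cdot c(g')$.

The restriction of $c$ to $Z$ factors through $\bar Z$, and the induced map $\bar Z\to V$, also written $c$, has countable kernel. Indeed, $\bar Z$ embeds in $Z(H/U)$. An element of the kernel has a nonzero multiple in $Z(H/U)\cap[H/U,H/U]$. This group is countable by Theorem \ref{radical}(ii) and Fact \ref{groups}(4), and multiplication by a nonzero integer is finite-to-one on $\bar Z$.

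For a $\mathbb Z[\Phi]$-homomorphism $\theta:V\to Z$, define
$$\alpha_\theta(g)=\theta(c(g))\,g.$$
By the cocycle identity, $\alpha_\theta$ is an endomorphism of $G$. It induces the identity on $G/Z$, and the map $1+\theta c$ on $Z$. If $1+c\theta$ is bijective on $V$, then $1-\theta(1+c\theta)^{-1}c$ is an inverse of $1+\theta c$. In that case $\alpha_\theta$ is an automorphism of $G$.

Write $1$ as a sum of primitive idempotents $e$ of the semisimple ring $\Q[\Phi]$, and choose $n>0$ with every $ne$ in $\mathbb Z[\Phi]$. As $\bar Z$ is divisible, it is the sum of the connected groups $(ne)\bar Z$. These are definable over the elements of $\Phi$, which lie in $\acl(\emptyset)$. Fix one $e$, put $\epsilon=ne$ and $S=\epsilon\bar Z$, and assume that $S\neq0$. We show that $S$ is strongly minimal.

Let $B\sub G$ be finite, and let $V_0$ be the countable $\Q[\Phi]$-module generated by $c(B)$. Only countably many $b\in S$ have $c(b)\in V_0$. We claim that any two other elements $b,b'$ of $S$ are conjugate under an automorphism of $G$ fixing $B$. Granting this, a $B$-definable subset of $S$ is countable or co-countable in $S$. By saturation it is finite or cofinite, as required.

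To prove the claim, lift $b,b'$ to $\epsilon z,\epsilon z'$ with $z,z'\in Z$. The left ideal $I=\Q[\Phi]e$ is a simple module. So the maps $x\mapsto xc(z)$ and $x\mapsto xc(z')$ identify $I$ with submodules $W,W'$ of $V$, each meeting $V_0$ trivially. We may assume that the sum $V_0+W+W'$ is direct. For otherwise we compare both $b$ and $b'$ with a third element of $S$ whose image lies outside this countable module.

Since $Z$ is divisible, there is a homomorphism $\Q\to Z$ sending $1$ to $z'-z$. It extends to a $\mathbb Z[\Phi]$-homomorphism $\rho:\Q[\Phi]\to Z$, and
$$c\rho(x)=xc(z')-xc(z).$$
Choose a $\Q[\Phi]$-complement of $W\oplus W'$ containing $V_0$. Let $\theta$ vanish on it, and put
$$\theta(xc(z))=\rho(x),\qquad\theta(xc(z'))=-\rho(x)\qquad(x\in I).$$
Then $1+c\theta$ exchanges $xc(z)$ and $xc(z')$ and fixes the complement. Hence $\alpha_\theta$ is an automorphism. It fixes $B$, and $\alpha_\theta(\epsilon z)=\epsilon z+\rho(\epsilon)=\epsilon z'$.
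\end{proof}

\section{Definable fields}

Call a definable field \emph{basic} if it is real closed or strongly minimal. Fact \ref{fields} has the following consequences.

A definable real closed field is $\CM$-definably isomorphic to $M$, so it is o-minimal and stably embedded. Any other infinite definable field $K$ is $\CM$-definably isomorphic to $M(\sqrt{-1})$. Either all definable subsets of all $K^n$ are constructible, so that $K$ is strongly minimal, or $K$ has a definable real closed subfield of index $2$. In particular every infinite definable field is internal to a basic subfield.

Basic fields have characteristic $0$ and no proper infinite definable subfields. So they have no nontrivial definable automorphisms.

\begin{lemma}\label{maps}
Let $K$ be a basic field. Let each of $X_1,\ldots,X_m$ be a basic field or a strongly minimal set, repetitions being allowed. Assume that some definable map $X_1\times\cdots\times X_m\to K$ has infinite image. Then $K$ is $X_j$-internal for some $j$. If this $X_j$ is strongly minimal, then $K$ is not real closed. If it is a basic field, then it is definably isomorphic to $K$.
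\end{lemma}

\begin{proof}
Suppose that all definable maps $X\to K$ and $Y\to K$ have finite image. Then so does every definable $g:X\times Y\to K$. Indeed, the sets $g(\{x\}\times Y)$ have bounded finite size. The coefficients of the monic polynomial with this set of simple roots are definable functions of $x$, so they take finitely many values.

Hence some definable map $X_j\to K$ has an infinite image $J$. This set contains an interval or is cofinite. So every element of $K$ is a quotient of two elements of $J-J$, and $K$ is $X_j$-internal.

If $X_j$ is strongly minimal, then $K$ has finite Morley rank and cannot be real closed. If $X_j$ is a basic field, then by stable embeddedness $K$ is definably isomorphic to a field interpretable in the structure induced on $X_j$. By Fact \ref{fields}(1), this field is $X_j$, or else $X_j$ is real closed and it is $X_j(\sqrt{-1})$. The latter field is not basic.
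\end{proof}

\begin{lemma}\label{canonical}
Let $W$ be a $\emptyset$-definable set which is internal to a finite union of basic fields. Then every $W$-internal basic field is definably isomorphic to a field definable over $\acl(\emptyset)$.
\end{lemma}

\begin{proof}
Write the field as $K_a$, where $a$ is a parameter, and let $p$ be the type of $a$ over $\emptyset$. For realizations $a',a''$ of $p$, put $a'\sim a''$ if $K_{a'}$ and $K_{a''}$ are definably isomorphic. All these fields are $W$-internal, so by Lemma \ref{maps} there are finitely many classes. The relation $\sim$ is the restriction to $p$ of a union of $\emptyset$-definable relations. Having finitely many classes, it is by compactness the restriction of a single $\emptyset$-definable finite equivalence relation. Hence all realizations of the type $q$ of $a$ over $\acl(\emptyset)$ are equivalent.

The definable isomorphism $\iota_{a'a''}:K_{a'}\to K_{a''}$ is unique. So these isomorphisms commute with one another, and by compactness one formula in $a',a''$ defines all of them on $q$. By compactness again, it defines a commuting system of field isomorphisms over some $\acl(\emptyset)$-definable set $Y$ containing $a$. The quotient of $\bigsqcup_{a'\in Y}K_{a'}$ by this system is the required field.
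\end{proof}

\section{The main results}

Let $T^+$ be the theory obtained from $T$ by naming the elements of the countable set $\acl(\emptyset)$. Every model of $T$ expands to a model of $T^+$. Two models of $T$ are isomorphic exactly when they have isomorphic expansions.

\begin{theorem}\label{main}
Let $G$ be an infinite group definable in an o-minimal expansion of a real closed field. There are real closed fields $R_1,\ldots,R_r$ and strongly minimal groups $S_1,\ldots,S_t$, all $\emptyset$-definable in $T^+$, with the following properties.
\begin{enumerate}
\item Their disjoint union $D$ is stably embedded. Its induced structure is the disjoint union of the structures induced on the $R_j$, which are o-minimal, and on the $S_i$.
\item Two models $\Gamma,\Gamma'$ of $T^+$ are isomorphic if and only if the o-minimal structures $R_j(\Gamma)$ and $R_j(\Gamma')$ are isomorphic for every $j$, and the strongly minimal sets $S_i(\Gamma)$ and $S_i(\Gamma')$ have the same dimension for every $i$. In fact every isomorphism $D(\Gamma)\to D(\Gamma')$ is induced by an isomorphism $\Gamma\to\Gamma'$.
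\item There are $d_1,\ldots,d_t\in\{0,1\}$ such that the invariants in (2) range exactly over all tuples $(R_1',\ldots,R_r',\kappa_1,\ldots,\kappa_t)$ with $R_j'\equiv R_j$ and $\kappa_i$ a cardinal at least $d_i$.
\end{enumerate}
Each $S_i$ is the additive group of an algebraically closed field or a section of $Z(G^0)$.
\end{theorem}

\begin{proof}
\emph{The series.} Take $U_i$ and $U=U_k$ from Theorem \ref{radical}, and $Z=Z(H)^0$. Let $C_i$ be the preimage in $H$ of $Z(H/U_i)$. Let $C$ be the preimage in $H$ of the center of the semisimple group in Theorem \ref{radical}(ii). We obtain a series of $\emptyset$-definable subgroups
$$1=Z\cap U_0\leq\cdots\leq Z\cap U_k\leq Z\leq C_0\leq\cdots\leq C_k\leq C\leq H\leq G.$$
Let $W$ be the disjoint union of $H/C$ and the groups $U_{i+1}/U_i$. We examine the factors of the series.

The factors $C_0/Z$, $C/C_k$ and $G/H$ are finite. The factor $(Z\cap U_{i+1})/(Z\cap U_i)$ embeds in $U_{i+1}/U_i$.

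For $C_{i+1}/C_i$, use DCC to choose $h_1,\ldots,h_l\in H$ whose images in $H/U_i$ have common centralizer $Z(H/U_i)$. The map
$$x\longmapsto(h_j^{-1}x^{-1}h_jx\,U_i)_{j\leq l}$$
sends $C_{i+1}$ into $(U_{i+1}/U_i)^l$, and its fibres are the cosets of $C_i$.

So every infinite factor, apart from $\bar Z=Z/(Z\cap U)$, is $W$-internal.

\medskip\noindent
\emph{The choice of $D$.} Each $U_{i+1}/U_i$ is a product of lines. The group $H/C$ is a direct product of definably simple groups. Each of these is definable, being the centralizer of the others, and is bi-interpretable with a field. Hence $W$ is internal to finitely many basic fields, each of which is $W$-internal. By Lemma \ref{canonical} we may take them $\emptyset$-definable in $T^+$. (If $W$ is finite, no fields are needed.)

Among the real closed ones, keep one from each definable isomorphism class. These are $R_1,\ldots,R_r$.

List the additive groups of the strongly minimal ones together with the groups given by Theorem \ref{center}. Their union has finite Morley rank. It is therefore stably embedded, and we may apply stability theory to it. Let $S_1,\ldots,S_t$ be a maximal pairwise orthogonal sublist. Any other member $S$ is non-orthogonal to some $S_i$. By Hrushovski's analysis of stable groups \cite[Theorem 3.1.1]{Wa}, the quotient of $S$ by some finite subgroup is then $S_i$-internal. As $S$ is divisible, it is a definable image of this quotient, so $S$ is $S_i$-internal.

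Thus all factors of the series are $D$-internal. This is hypothesis (2) of Theorem \ref{cat}.

\medskip\noindent
\emph{Proof of (1).} Fix $j$. Let $Y$ be a finite product of the sets $S_i$ and $R_{j'}$ with $j'\neq j$, and let $X\sub R_j^n\times Y$ be definable. The field $R_j$ is stably embedded and eliminates imaginaries. So there is a definable map $g$ from $Y$ to a power of $R_j$ such that $g(y)$ codes the fibre $X_y$. By Lemma \ref{maps}, $g$ has finite image. Hence $X$ is a finite union of products $X'\times X''$, with $X'\sub R_j^n$ and $X''\sub Y$ definable.

Likewise, by pairwise orthogonality, a definable subset of $\prod_iS_i^{n_i}$ is a finite union of products of definable subsets of the $S_i^{n_i}$. So every definable relation on $D$ is a finite union of products of relations on the single sorts. This shows that $D$ is stably embedded.

Suppose that the relation is defined over $A$. Its fibres in each sort form a finite $A$-definable family, and the factors can be taken to be Boolean combinations of these. They are then defined over $\acl(A)$. With $A=\emptyset$ we obtain (1).

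\medskip\noindent
\emph{Proof of (2) and (3).} Both hypotheses of Theorem \ref{cat} now hold. By (1), a model of the theory of $D$ consists of independently chosen models of the theories of its sorts. A model of the theory of $S_i$ is determined by its dimension. A dimension occurs exactly when an independent set of that size has infinite algebraic closure. Now $S_i$ has only countably many torsion elements, so a generic element has infinite order. Hence every dimension $\geq1$ occurs. Parts (2) and (3) follow from Theorem \ref{cat}(a) and (b).
\end{proof}

For real algebraic groups the invariants need no model theory to describe.

\begin{cor}\label{semialg}
Assume that $G$ is semialgebraic. There are real closed fields $k_1,\ldots,k_r$ of finite transcendence degree such that the models of $T^+$ are classified by a real closed extension of each $k_j$, up to isomorphism over $k_j$, together with cardinals $\kappa_i\geq d_i$.

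If $G$ is defined over $\Q$, then each $k_j$ is the field of real algebraic numbers. If moreover $r=1$ and $t=0$, then the groups elementarily equivalent to $G$ are exactly the groups isomorphic to $G(R)$ for some real closed field $R$.
\end{cor}

\begin{proof}
Take $\CM$ to be a pure real closed field. Let $k_j$ consist of the elements of $R_j$ which are $\emptyset$-definable in $T^+$. Every definable subset of $R_j^n$ is semialgebraic. If it is $\emptyset$-definable, its code lies in $k_j$. So the theory of $R_j$ is that of the real closed extensions of $k_j$.

The $\CM$-definable isomorphism $R_j\to M$ is unique, so it is defined over the parameters of $G$. It sends $k_j$ into the real closure of the field they generate. This proves all but the last assertion. For that one, note that $R_1(G(R))\cong R$, so the groups $G(R)$ realize every value of the invariant.
\end{proof}

\noindent{\bf Example.} Theorem \ref{main}(2) cannot be strengthened to bi-interpretability, even over parameters. Let $G=SL_2(M[\varepsilon])$ with $\varepsilon^2=0$, and let $N$ be the kernel of $G\to SL_2(M)$. The center is finite, and the set $D$ constructed above is internal to the union of $N$ and $G/N$. A derivation $\partial$ of $M$ gives a ring automorphism $a+b\varepsilon\mapsto a+(b+\partial a)\varepsilon$. The resulting automorphism of $G$ is trivial on $N$ and on $G/N$. There are nonzero derivations vanishing on any given finite set. So $G$ is not $D$-internal.

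\section{The real case}

Following \cite{HPP}, we call a group definable in some o-minimal expansion of the real field a \emph{definable real Lie group}.

\begin{lemma}\label{arch}
Two elementarily equivalent o-minimal expansions of $\la\R,<,+,\cdot\ra$ in the same language are equal.
\end{lemma}

\begin{proof}
By cell decomposition, it is enough to show that a formula without parameters which defines a cell in $\R^n$ defines the same set in both structures. We use induction on $n$. The base $X$ of the cell is the same in both. Let $f$ be one of the continuous functions on $X$ used to define the cell. For each rational box $J$ and rational number $q$, the theory decides whether $f>q$ on $X\cap J$. By continuity this determines $f$.
\end{proof}

\begin{theorem}\label{real}
Let $\Gamma$ and $\Gamma'$ be definable real Lie groups, possibly in different o-minimal structures. If $\la\Gamma,\cdot\ra\equiv\la\Gamma',\cdot\ra$, then $\Gamma$ and $\Gamma'$ are isomorphic as abstract groups.

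More generally, let $a,a'$ be finite or countable tuples with $\la\Gamma,\cdot,a\ra\equiv\la\Gamma',\cdot,a'\ra$. Then some isomorphism $\Gamma\to\Gamma'$ takes $a$ to $a'$.
\end{theorem}

\begin{proof}
We may assume that the groups are infinite. Apply Theorem \ref{main} to their common theory. Extend $a\mapsto a'$ to an elementary map on the countable set $A=\acl(a)$, and use it to name the elements of $A$ in both groups. By the proof of Theorem \ref{main}(1), the structure induced on $D$ over $A$ is still the disjoint union of the structures on its sorts.

The real closed fields $R_j(\Gamma)$ and $R_j(\Gamma')$ are definable in o-minimal expansions of the reals. By Fact \ref{fields}(1) both are isomorphic to $\R$. By Lemma \ref{arch}, the resulting field isomorphism preserves the induced structure.

The sets $S_i(\Gamma)$ and $S_i(\Gamma')$ are infinite and definable in o-minimal expansions of the reals, so they have cardinality $2^{\aleph_0}$. As the language is countable, both have dimension $2^{\aleph_0}$ over $A$. So they are isomorphic as well.

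We have obtained an elementary bijection $A\cup D(\Gamma)\to\acl(a')\cup D(\Gamma')$. By Theorem \ref{cat}(a) it extends to an isomorphism.
\end{proof}

Taking $\Gamma=\Gamma'$, we see that two tuples in a definable real Lie group have the same type exactly when an automorphism of the group takes one to the other. The isomorphism in the theorem cannot in general be chosen continuous, as the groups $\R$ and $\R^2$ show.

We can also say exactly what the theory of a definably compact group remembers of its Lie quotient.

\begin{cor}
Let $G_1,G_2$ be definably compact, definably connected groups in saturated o-minimal expansions of real closed fields. Then $\la G_1,\cdot\ra\equiv\la G_2,\cdot\ra$ if and only if $G_1/G_1^{00}$ and $G_2/G_2^{00}$ are isomorphic as abstract groups.
\end{cor}

\begin{proof}
By \cite[Theorem 7.1]{HPP}, $G_i$ is elementarily equivalent to the compact Lie group $G_i/G_i^{00}$. Compact Lie groups are isomorphic to real algebraic groups, so Theorem \ref{real} applies.
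\end{proof}

\section{Universal covers}

By \cite[Theorem 8.5]{HPP}, the universal cover of a connected definable real Lie group is interpretable in the o-minimal structure together with one further sort for the fundamental group. Theorem \ref{real} already fails for these groups.

\begin{theorem}\label{covers}
There are two connected metabelian complex linear algebraic groups whose universal covers are elementarily equivalent, but not isomorphic as abstract groups.
\end{theorem}

\begin{proof}
For $a\in\C\setminus\{0,1\}$, consider the binary quartic $f_a=xy(x-y)(x-ay)$ and the finite dimensional local algebra
$$A_a=\C[x,y]/\big((f_a)+(x,y)^5\big),$$
with maximal ideal $\mathfrak m_a$. The map $\exp:A_a\to A_a^\times$ is surjective with kernel $2\pi i\mathbb Z$. So the universal cover of the algebraic group $A_a\rtimes A_a^\times$ is $L_a=A_a\rtimes A_a$, where $u$ acts as multiplication by $\exp u$. Take $a=\sqrt2$ and $b=-\sqrt2$.

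\medskip\noindent
\emph{$L_a$ and $L_b$ are elementarily equivalent.} Let $\mathcal C$ be Zilber's two-sorted structure \cite{Zi}, consisting of $\la\C,+\ra$, the field $\C$, and the exponential map from the first sort to the second. Write the acting copy of $A_a$ as $\C\oplus\mathfrak m_a$, and note that $\exp$ is polynomial on $\mathfrak m_a$. This interprets $L_a$ in $\mathcal C$, uniformly in the element $a$ of the field sort. So it suffices to show that $a$ and $b$ have the same type in $\mathcal C$.

Let $\la V,K\ra$ be an $\aleph_1$-saturated elementary extension of $\mathcal C$. Let $\widehat K$ be the group of sequences $(x_n)_{n\geq1}$ in $K^\times$ with $x_{nm}^m=x_n$. The map $v\mapsto(\exp(v/n))_n$ is a homomorphism $V\to\widehat K$ of $\Q$-vector spaces. It is surjective by saturation. Hence $V\cong\widehat K\oplus V_0$, in such a way that $\exp$ is the first coordinate of the component in $\widehat K$. It follows that every automorphism of the field $K$ extends to $\la V,K\ra$. One of them sends $a$ to $b$.

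\medskip\noindent
\emph{$L_a$ and $L_b$ are not isomorphic.} The commutator subgroup of $L_a$ is its normal copy of $A_a$. So an isomorphism would induce additive bijections $\alpha,\beta:A_a\to A_b$, on the commutator subgroups and on the quotients respectively, with
$$\alpha(\exp(u)v)=\exp(\beta u)\,\alpha(v).$$
The units generate these algebras additively. Thus conjugation by $\alpha$ gives a ring isomorphism $\psi:A_a\to A_b$ with $\psi(\exp u)=\exp(\beta u)$.

The map $\beta$ is $\Q$-linear and sends $2\pi i\mathbb Z$ onto itself. So $\psi$ sends $\zeta=e^{2\pi i/8}$ to $\zeta^{\pm1}$, and it fixes $\sqrt2=\zeta+\zeta^{-1}$. Therefore the automorphism $\sigma$ which $\psi$ induces on the residue field $\C$ fixes $a$.

Now $\psi$ induces a $\sigma$-semilinear isomorphism of the associated graded algebras. Comparing their relations of degree $4$, we see that a linear change of variables takes $f_{\sigma(a)}=f_a$ to a multiple of $f_b$. Hence $b$ is one of the six cross-ratios associated with $a$, namely
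$$\sqrt2,\quad 1-\sqrt2,\quad \tfrac1{\sqrt2},\quad 1-\tfrac1{\sqrt2},\quad -1-\sqrt2,\quad 2+\sqrt2.$$
None of them equals $-\sqrt2$, a contradiction.
\end{proof}

\noindent{\bf Question.} If $G$ is elementarily equivalent to a definable real Lie group, then the theory of each $R_j$ has an archimedean model. This is the obstruction in the example of \cite[Section 6]{HPP}. Is it the only one? When it vanishes, Theorem \ref{main} describes the only possible candidate, and what remains is to make that candidate a definable Lie group.

\end{document}
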